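\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lat}{\Lambda_{L,\epsilon}}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\step}[1]{\medskip\noindent\textsc{Step #1.}}

\title[A short proof of mass generation at large $N$]{A short proof of mass
generation for the two dimensional $O(N)$ Linear Sigma Model at large $N$}
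\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delgadino and Smith showed that each component of the $O(N)$ Linear Sigma Model
on $\R^2$ approaches a massive Gaussian Free Field (GFF) at rate $N^{-1/2}$, for
all values of the coupling constant $\lambda$ and of the temperature. We give a
short, self-contained proof of their theorem, including the Wasserstein estimate
with weighted $H^1$ cost. It uses Talagrand's inequality in finite dimensions,
Taylor's formula and one variance computation. Hypercontractivity and the
checkerboard and chessboard estimates are not needed. The argument also makes the
constant polynomial in $\lambda$, which extends the double scaling limit from
$\lambda(\ln\lambda)^2=o(\ln N)$ to $\lambda(\ln\lambda)^2=o(N)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $N\ge1$, a coupling constant $\lambda>0$ and an inverse temperature
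$\beta\ge0$. In the scaling of the $1/N$ expansion, the $O(N)$ Linear Sigma Model
is the law on $\mathcal D'(\R^2)^N$ with formal density
\begin{equation}\label{formal}
\exp\bigg(-\int_{\R^2}\Big(\frac12|\nabla\Phi|^2
+\frac{\lambda}{4N}\big(|\Phi|^2-N\beta\big)^2\Big)dx\bigg)\prod_x d\Phi(x).
\end{equation}
To give it a meaning, one Wick orders the potential on a discrete torus of side
$L$ and spacing $\epsilon$, and sends first $\epsilon\to0$ and then $L\to\infty$.
Any resulting limit $\nu^N$ is called a \emph{periodic state}, see
Definition~\ref{def:state}.

For $\beta>0$ the potential in \eqref{formal} is minimized on a whole sphere, so
no mass is visible in the action. Polyakov \cite{Pol} predicted that two
dimensional models with a non-Abelian symmetry generate one nonetheless. For the
spin $O(N)$ model on $\Z^2$ this was proved at large $N$ by Kupiainen \cite{K1},
and proofs for all $N\ge3$ have recently been announced in \cite{OAI,DHY}. See
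also \cite{JHL} for quantitative large $N$ limits of the spin model in dimension
at least three. In the continuum, Kupiainen \cite{K2} expanded the pressure in
powers of $1/N$, and Shen/Smith/Zhu/Zhu \cite{SSZZ} obtained a massive GFF as the
large $N$ limit on a fixed torus, under a large mass assumption.
Delgadino/Smith \cite{DS} then identified the limit on $\R^2$ for all $\lambda$
and $\beta$. The purpose of this note is to give a simpler proof of their result.

Let $\mu_m$ be the centered Gaussian measure on $\mathcal D'(\R^2)$ with
covariance $(m^2-\Delta)^{-1}$, and let $P_i\nu^N$ be the law of the $i$-th
component under $\nu^N$. The limiting mass $m_*$ is the unique positive solution
of the \emph{gap equation}
\begin{equation}\label{gap}
\frac{m_*^2}{\lambda}+\frac1{2\pi}\ln m_*=-\beta .
\end{equation}
All our bounds are expressed through
\begin{equation}\label{K}
K\eqdef C_0\,\lambda\,\ln^2\Big(\frac{2+\lambda}{m_*}\Big),
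\end{equation}
where $C_0$ is a universal constant. We call a functional $F$ \emph{admissible}
if $F(\Psi)=f(\Psi.g_1,\dots,\Psi.g_k)$ with $g_j\in C_c^\infty(\R^2)$,
$f\in C^1(\R^k)$ and $\sup_u|\nabla f(u)|/(1+|u|)<\infty$. This covers the two
cases allowed in \cite{DS}, where either the first or the second derivatives of
$f$ are bounded.

\begin{theorem}[{c.f.\ \cite[Theorem 1.1]{DS}}]\label{thm:main}
Let $\lambda>0$ and $\beta\ge0$, and set $C(\lambda,\beta)=m_*^{-2}(\sqrt K+K)$.
For every $N$, every periodic state $\nu^N$, every $i\in[N]$ and every admissible
$F$,
\begin{equation}\label{main}
\bigg|\int F\,d\big(P_i\nu^N-\mu_{m_*}\big)\bigg|
\lesssim_F\frac{C(\lambda,\beta)}{N^{1/2}} .
\end{equation}
The implicit constant does not change when the $g_j$ are translated separately.
Moreover,
\begin{equation}\label{mass}
-2\pi\beta-2\pi\lambda^{-1}\le\ln m_*\le-2\pi\beta .
\end{equation}
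\end{theorem}

As in \cite{DS}, the estimate \eqref{main} comes from a bound on the Wasserstein
distance between $\nu^N$ and $\mu_{m_*}^{\otimes N}$, which is
Theorem~\ref{thm:W} below. For fixed $\beta$ and large $\lambda$ our constant is
$O(\lambda\ln^2\lambda)$, while that of \cite{DS} is
$\exp(O(\lambda\ln^2\lambda))$. This widens the range of
\cite[Corollary 1.2]{DS}.

\begin{corollary}\label{cor}
Fix $\beta\ge0$ and let $N,\lambda\to\infty$ with $\lambda(\ln\lambda)^2=o(N)$.
Then $P_i\nu^{N}$ converges weakly to $\mu_\gamma$, where $\gamma=e^{-2\pi\beta}$.
\end{corollary}

We keep the starting point of \cite{DS}. By Talagrand's inequality \cite{Tal},
the field on the torus can be written as $Z+Y$, where $Z$ is a massive GFF and
the mean $H^1$ energy of $Y$ is at most twice the relative entropy. Averaging
over translations makes this coupling stationary. The difficulty is to bound the
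entropy per unit volume uniformly in $N$, $L$ and $\epsilon$. In \cite{DS} this
is done before the coupling is introduced, by combining Nelson's hypercontractive
bound on the partition function with checkerboard and chessboard estimates.

Here we introduce the coupling first, and use it to bound the entropy. Let $D$ be
the mean energy of $Y$ per unit volume. By Jensen's inequality and stationarity,
the entropy per unit volume is at most $-\frac\lambda4\E\,U(Z+Y)$, where $U$ is
the Wick ordered potential averaged over a single square. Lemma~\ref{lem:path}
shows that the negative part of $U(z+y)$ grows at most like the squared logarithm
of the energy of $y$ near that square. Hence, up to constants depending on the
mass,
\[
D\ \le\ 2\times(\text{entropy per unit volume})\ \lesssim\ \lambda\ln^2(e+D),
\]
and this inequality bounds $D$. The argument takes place on a finite lattice and
occupies Section~\ref{sec:torus}. It tolerates a bounded quadratic term in the
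potential, so we can use the mass $m_*$ from the outset. There is then no finite
volume gap equation to solve and no comparison between free fields of different
masses. Section~\ref{sec:plane} passes to the limit.

Several ingredients have a history. Playing the lower bound on a cutoff potential
against the smallness of the remainder is Nelson's idea \cite{Nel}. Estimating a
Wick potential at a free field plus a Cameron--Martin shift, and absorbing the
result into the energy of the shift, is the basis of the variational method of
Barashkov/Gubinelli \cite{BG1,BG2}. Bounds on Gaussian polynomials along such
shifts, like Lemma~\ref{lem:shift}, go back to Borell \cite{Bor}, and growth
bounds under shifts are combined with Talagrand's inequality in \cite{Rie,GJ}. We
have not found in the literature the use of a localized logarithmic bound to
close the inequality for $D$. No result of \cite{DS} is used below.

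\subsection{Notation}
We write $[N]=\{1,\dots,N\}$, denote Euclidean norms by $|\cdot|$, and write
$\Psi.g$ for a distribution tested against $g$. The constant in $\lesssim$ is
universal, apart from a dependence shown as a subscript.

For $L/\epsilon\in\N$ let $\Lat=\epsilon\Z^2/L\Z^2$, viewed as a subset of
$(-\frac L2,\frac L2]^2$. Integrals, convolutions and $L^p$ norms on $\Lat$ refer
to $\int_{\Lat}f\eqdef\epsilon^2\sum_xf(x)$, and $\nabla_\epsilon$ is the forward
difference gradient. The Fourier transform is
$\hat f(\xi)=\int_{\Lat}f(x)e^{-i\xi\cdot x}$ for
$\xi\in\Lat^*\eqdef\frac{2\pi}L\Z^2\cap(-\frac\pi\epsilon,\frac\pi\epsilon]^2$,
and $\|\hat f\|_{\ell^p}^p\eqdef L^{-2}\sum_\xi|\hat f(\xi)|^p$. The symbol of
$\nabla_\epsilon^*\nabla_\epsilon$ is
\begin{equation}\label{symbol}
\omega(\xi)=\frac4{\epsilon^2}\sum_{j=1}^2\sin^2\frac{\epsilon\xi_j}2,
\qquad \frac4{\pi^2}|\xi|^2\le\omega(\xi)\le|\xi|^2\quad\text{on }\Lat^* .
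\end{equation}

\section{The Model on the Discrete Torus}\label{sec:torus}

Throughout this section $N\ge1$ and $\lambda>0$ are arbitrary, and the parameters
$m,a,L,\epsilon$ satisfy
\begin{equation}\label{standing}
0<m\le1,\qquad |a|\le b\eqdef1+\ln\frac1m,\qquad L\ge\frac{10}m,\qquad
\epsilon\le1 .
\end{equation}
Note that $1\le b\le m^{-1}$.

\subsection{The Lattice Free Field and the Potential}
Let $H$ be the finite dimensional space $(\R^N)^{\Lat}$ with the Euclidean norm
\[
\|y\|_H^2\eqdef\int_{\Lat}\big(m^2|y|^2+|\nabla_\epsilon y|^2\big),
\]
and let $\mu$ be the standard Gaussian measure on $H$. If $Z\sim\mu$, its
components are independent, with $\E Z_i(x)Z_i(x')=G(x-x')$ and
$\hat G=(m^2+\omega)^{-1}$. We write
\begin{equation}\label{Cm}
C^m_{\epsilon,L}\eqdef G(0)=L^{-2}\sum_{\xi\in\Lat^*}\frac1{m^2+\omega(\xi)} .
\end{equation}

For $c>0$ consider the Hermite polynomials $h_2(t)=t^2-c$ and
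$h_4(t)=t^4-6ct^2+3c^2$ of variance $c$. For $v\in\R^N$ set
\begin{align}
P_c(v)&\eqdef\frac1N\bigg(\sum_ih_4(v_i)+2\sum_{i<j}h_2(v_i)h_2(v_j)
-2a\sum_ih_2(v_i)\bigg)\label{hermite}\\
&=\frac1N\big(|v|^2-(N+2)c-a\big)^2-2c^2-\frac{(2c+a)^2}N .\label{square}
\end{align}
The first line is $N^{-1}({:}|v|^4{:}-2a\,{:}|v|^2{:})$, and the second follows
by expanding both. The measure studied in this section is
\begin{equation}\label{nu}
d\nu\eqdef\mathbf Z^{-1}e^{-V}d\mu,\qquad
V(\Phi)\eqdef\frac\lambda4\int_{\Lat}P_{G(0)}(\Phi(x)) ,
\end{equation}
where $\mathbf Z$ is the normalizing constant.

\subsection{A Pathwise Form of Ultraviolet Stability}
For $n\ge0$ let $\eta_n$ be the multiple of the indicator of
$[-2^{-n},2^{-n}]^2\cap\Lat$ with integral one. This set has at least
$(2^{-n}/\epsilon)^2$ points, so $\eta_n\le4^n$. Let $c_n$ be the variance of
$(\eta_n*Z_1)(0)$. We define the local potential and its cutoff versions by
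\[
U(\Phi)\eqdef\int_{\Lat}\eta_0\,P_{G(0)}(\Phi),\qquad
U_n(\Phi)\eqdef\int_{\Lat}\eta_0\,P_{c_n}(\eta_n*\Phi).
\]
These are polynomials of degree four on $H$ which depend only on the values of
$\Phi$ in $[-2,2]^2$. If $2^{-n}<\epsilon$, then $U_n=U$.

\begin{lemma}\label{lem:cutoff}
For all $n\ge0$,
\begin{equation}\label{two}
-\inf_HU_n\lesssim(n+b)^2,\qquad
\|U-U_n\|_{L^2(\mu)}\lesssim m^{-3}\,2^{-n/8}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{symbol}, $\hat G(\xi)\lesssim(m^2+|\xi|^2)^{-1}$. The mesh $2\pi/L$ of
$\Lat^*$ is at most $m$, so $m^2+|\xi|^2$ varies by a bounded factor on each
cell. Comparing sums with integrals, we obtain
\begin{equation}\label{riemann}
L^{-2}\sum_{|\xi|\le2^n}\hat G(\xi)\lesssim n+b,\qquad
L^{-2}\sum_\xi(m^2+|\xi|^2)^{-s}\lesssim_sm^{2-2s}\quad(s>1).
\end{equation}

\step{1} We have $c_n=L^{-2}\sum_\xi|\hat\eta_n|^2\hat G$. For $|\xi|\le2^n$ we
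use $|\hat\eta_n|\le1$ and \eqref{riemann}. For $|\xi|>2^n$ we use
$\hat G\lesssim4^{-n}$ and
$\|\hat\eta_n\|_{\ell^2}^2=\|\eta_n\|_{L^2}^2\le4^n$. Hence $c_n\lesssim n+b$.
The first bound in \eqref{two} follows by dropping the first term of
\eqref{square}.

\step{2} Let $(A_i,B_i)_{i\in[N]}$ be i.i.d.\ centered Gaussian pairs with
variances $c,c'$ and covariance $s$. Hermite polynomials of the matching
variances satisfy $\E\,h_k(A_i)h_l(B_i)=\delta_{kl}\,k!\,s^k$. Distinct summands
in \eqref{hermite} are therefore orthogonal, and
\[
\E\,P_c(A)P_{c'}(B)=\frac{24Ns^4+16\binom N2s^4+8a^2Ns^2}{N^2}
=8\Big(1+\frac2N\Big)s^4+\frac{8a^2}Ns^2\eqdef w(s).
\]
With $G_n=\eta_n*G$ and $G_{nn}=\eta_n*G_n$, this gives
\[
\|U-U_n\|_{L^2(\mu)}^2
=\int_{\Lat}(\eta_0*\eta_0)\,\big(w(G)-2w(G_n)+w(G_{nn})\big).
\]
Uniformly in $N$ we have $|w(s)-w(t)|\lesssim m^{-2}|s-t|(1+|s|+|t|)^3$. The
weight $\eta_0*\eta_0$ is a probability density bounded by one, and convolution
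with $\eta_n$ is a contraction on $L^4$. Thus H\"older's inequality yields
\begin{equation}\label{holder}
\|U-U_n\|_{L^2(\mu)}^2\lesssim
m^{-2}\,\|G-G_n\|_{L^4}\,\big(1+\|G\|_{L^4}\big)^3 .
\end{equation}
Finally,
$|1-\hat\eta_n(\xi)|\lesssim\min(1,2^{-n}|\xi|)\le(2^{-n}|\xi|)^{1/4}$. By the
Hausdorff--Young inequality and \eqref{riemann} with $s=\frac43$ and
$s=\frac76$,
\[
\|G\|_{L^4}\le\|\hat G\|_{\ell^{4/3}}\lesssim m^{-1},\qquad
\|G-G_n\|_{L^4}\le\|(1-\hat\eta_n)\hat G\|_{\ell^{4/3}}\lesssim m^{-1}2^{-n/4}.
\]
Inserting these bounds in \eqref{holder} completes the proof.
\end{proof}

The next lemma converts a variance bound into a bound that holds for all shifts
at once. Its constant does not depend on the dimension of $H$.

\begin{lemma}\label{lem:shift}
For every polynomial $p$ of degree at most four on $H$, there is a continuous
function $p^\sharp\ge0$ with $\|p^\sharp\|_{L^2(\mu)}\le4\|p\|_{L^2(\mu)}$ and
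\[
|p(z+y)|\le p^\sharp(z)\,\big(1+\|y\|_H^2\big)^2\qquad\text{for all }z,y\in H.
\]
\end{lemma}

\begin{proof}
In orthonormal coordinates on $H$, set
$p^\sharp\eqdef(\sum_\alpha|\partial^\alpha p|^2/\alpha!)^{1/2}$, where the sum
is over all multi-indices. By Taylor's formula and Cauchy--Schwarz,
\[
|p(z+y)|^2\le p^\sharp(z)^2\sum_{|\alpha|\le4}\frac{y^{2\alpha}}{\alpha!}
=p^\sharp(z)^2\sum_{k=0}^4\frac{\|y\|_H^{2k}}{k!}
\le p^\sharp(z)^2\big(1+\|y\|_H^2\big)^4 .
\]
Expand $p=\sum_{|\kappa|\le4}p_\kappa e_\kappa$ in the orthonormal Hermite basis
of $L^2(\mu)$. We have
$\partial^\alpha e_\kappa=\sqrt{\kappa!/(\kappa-\alpha)!}\;e_{\kappa-\alpha}$ if
$\alpha\le\kappa$, and $\partial^\alpha e_\kappa=0$ otherwise. Therefore
\[
\|p^\sharp\|_{L^2(\mu)}^2
=\sum_\kappa p_\kappa^2\sum_{\alpha\le\kappa}\binom\kappa\alpha
=\sum_\kappa2^{|\kappa|}p_\kappa^2\le16\,\|p\|_{L^2(\mu)}^2 .\qedhere
\]
\end{proof}

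Fix a $1$-Lipschitz function $0\le\chi\le1$ which equals one on $[-2,2]^2$ and
vanishes outside $[-3,3]^2$. We can now prove the key estimate.

\begin{lemma}\label{lem:path}
There is a function $X\ge0$ on $H$ with $\E^\mu X\lesssim m^{-3}$ such that, for
all $z,y\in H$,
\begin{equation}\label{path}
-U(z+y)\lesssim b^2+\ln^2\big(e+X(z)+\|\chi y\|_H^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $X\eqdef\sum_{n\ge0}2^{n/16}(U-U_n)^\sharp$. Lemmas~\ref{lem:cutoff}
and~\ref{lem:shift} give $\E^\mu X\lesssim m^{-3}\sum_n2^{-n/16}\lesssim m^{-3}$.
Fix $z,y$ and put $R=e+X(z)+\|\chi y\|_H^2$. Since $U-U_n$ depends only on values
in $[-2,2]^2$, Lemma~\ref{lem:shift} gives, for every $n$,
\[
|(U-U_n)(z+y)|=|(U-U_n)(z+\chi y)|\le2^{-n/16}R^3 .
\]
For $n=\lceil48\log_2R\rceil$ the right side is at most one. With this $n$, the
first bound in \eqref{two} yields
$-U(z+y)\le1-U_n(z+y)\lesssim(b+\ln R)^2$.
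\end{proof}

\subsection{The Transport Cost per Unit Volume}
Let $\mathcal H(\nu\mid\mu)=\E^\nu\ln\frac{d\nu}{d\mu}$ be the relative entropy.
Talagrand's inequality \cite[Theorem 1.1]{Tal} says the following. If $\mu$ is
the standard Gaussian measure on a finite dimensional Euclidean space $H$, and
$\nu\ll\mu$ is a probability measure, then there are random variables
$\Phi\sim\nu$ and $Z\sim\mu$ with
\begin{equation}\label{T2}
\E\|\Phi-Z\|_H^2\le2\,\mathcal H(\nu\mid\mu).
\end{equation}

\begin{proposition}\label{prop}
Assume \eqref{standing} and let $\nu$ be given by \eqref{nu}. There is a pair
$(Z,Y)$ with $Z\sim\mu$ and $Z+Y\sim\nu$, whose law is invariant under lattice
translations and permutations of the components, such that
\[
\frac1{L^2}\E\|Y\|_H^2\le\frac2{L^2}\mathcal H(\nu\mid\mu)
\lesssim\lambda\ln^2\Big(\frac{2+\lambda}m\Big).
\]
\end{proposition}

\begin{proof}
Since $V$ is a polynomial bounded from below, $\mathcal H(\nu\mid\mu)$ is finite.
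Take $(\Phi,Z)$ as in \eqref{T2}. Translations and permutations generate a finite
group of isometries of $H$ that preserve $\mu$ and $\nu$. Applying one
independent, uniformly chosen element of this group to both $\Phi$ and $Z$ makes
their joint law invariant, and changes neither the marginals nor \eqref{T2}. Set
\[
Y=\Phi-Z,\qquad
D\eqdef L^{-2}\,\E\|Y\|_H^2=\E\big(m^2|Y(0)|^2+|\nabla_\epsilon Y(0)|^2\big)<\infty .
\]

By \eqref{hermite} we have $\E^\mu V=0$, so $\mathbf Z\ge1$ by Jensen's
inequality. Using the translation invariance of $\nu$, we find
\begin{equation}\label{entropy}
\mathcal H(\nu\mid\mu)=-\E^\nu V-\ln\mathbf Z\le-\E^\nu V
=-\frac{\lambda L^2}4\,\E\,U(Z+Y).
\end{equation}
The discrete product rule and the stationarity of $Y$ give
\[
\E\|\chi Y\|_H^2\lesssim
\E\int_{[-4,4]^2\cap\Lat}\big(|Y|^2+|\nabla_\epsilon Y|^2\big)\lesssim m^{-2}D .
\]
Hence $\E\big(e+X(Z)+\|\chi Y\|_H^2\big)\lesssim m^{-3}(e+D)$. The function
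$\ln^2$ is concave on $[e,\infty)$. So \eqref{T2}, \eqref{entropy}, \eqref{path}
and Jensen's inequality imply
\begin{equation}\label{closed}
D\le\frac2{L^2}\mathcal H(\nu\mid\mu)\lesssim\lambda\big(b^2+\ln^2(e+D)\big).
\end{equation}
Let $u=e+D$. As $\ln^2u\le16\sqrt u$, the bound \eqref{closed} gives
$u\lesssim(1+\lambda b^2)\sqrt u$, and therefore
$\ln u\lesssim b+\ln(2+\lambda)$. Substituting this into the right side of
\eqref{closed} proves the claim.
\end{proof}

\section{The Model on the Plane}\label{sec:plane}

We first recall the definition of the model. Wick order the potential in
\eqref{formal} with respect to the lattice GFF of unit mass, whose variance is
$C^1_{\epsilon,L}$ by \eqref{Cm}. After discarding a constant, one obtains the
probability measure
\begin{equation}\label{lattice}
d\nu^N_{L,\epsilon}\propto\exp\bigg(-\int_{\Lat}\Big(\frac12|\nabla_\epsilon\Phi|^2
+\frac\lambda{4N}\big(|\Phi|^2-(N+2)C^1_{\epsilon,L}-N\beta\big)^2\Big)\bigg)
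\prod_{x}d\Phi(x).
\end{equation}

\begin{definition}[{\cite[Definitions 3.1 and 3.8]{DS}}]\label{def:state}
The measure $\nu^N_L$ on $L$-periodic distributions is the limit in law of
$\nu^N_{L,\epsilon}$ as $\epsilon\to0$, where lattice fields are extended to the
continuum through their Fourier series. A \emph{periodic state} is a weak limit
of $\nu^N_L$ on $\mathcal D'(\R^2)^N$ along a sequence $L\to\infty$.
\end{definition}

The lattice approximation is classical \cite{GRS}. All we use from this
definition of $\nu_L^N$ is that finite families of Fourier coefficients
$\hat\Phi(\xi)$, $\xi\in\frac{2\pi}L\Z^2$, converge in law as $\epsilon\to0$. The
proof applies equally to any subsequential limit in $\epsilon$.

\subsection{The Gap Equation}
The left side of \eqref{gap} is continuous and strictly increasing in $m_*$. It
tends to $-\infty$ at zero and equals $1/\lambda$ at one. So \eqref{gap} has a
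unique solution, which lies in $(0,1)$. The identity
$\ln m_*=-2\pi\beta-2\pi m_*^2/\lambda$ then gives \eqref{mass}. From now on
$m=m_*$.

\begin{lemma}\label{lem:gap}
The measure $\nu^N_{L,\epsilon}$ equals the measure \eqref{nu} with
\[
a=(N+2)\big(C^1_{\epsilon,L}-C^m_{\epsilon,L}\big)+N\beta+\frac{Nm^2}\lambda .
\]
For fixed $N,\lambda,\beta$, the conditions \eqref{standing} hold if $L$ is large
enough and $\epsilon$ is small enough depending on $L$.
\end{lemma}

\begin{proof}
For any real $A$, the difference
\[
\frac\lambda{4N}(t-A)^2-\frac{m^2}2t
-\frac\lambda{4N}\Big(t-A-\frac{Nm^2}\lambda\Big)^2
\]
does not depend on $t$. Take $t=|\Phi(x)|^2$ and
$A=(N+2)C^1_{\epsilon,L}+N\beta$. Then
$A+Nm^2/\lambda=(N+2)C^m_{\epsilon,L}+a$, so the first claim follows from
\eqref{square}. Next,
\[
C^1_{\epsilon,L}-C^m_{\epsilon,L}
=L^{-2}\sum_{\xi\in\Lat^*}\frac{m^2-1}{(1+\omega(\xi))(m^2+\omega(\xi))} .
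\]
We let $\epsilon\to0$, using \eqref{symbol} and dominated convergence, and then
let $L\to\infty$ in the resulting Riemann sum. The limit is
\[
\frac1{(2\pi)^2}\int_{\R^2}\Big(\frac1{1+|\xi|^2}-\frac1{m^2+|\xi|^2}\Big)d\xi
=\frac1{2\pi}\ln m .
\]
By \eqref{gap}, the terms of $a$ proportional to $N$ cancel in this limit. Thus
$\lim_{L\to\infty}\lim_{\epsilon\to0}a=\frac1\pi\ln m$, whose absolute value is
strictly less than $b$.
\end{proof}

The threshold on $L$ may depend on $N$. This is harmless, because periodic states
are defined by sending $L\to\infty$ at fixed $N$.

\subsection{The Wasserstein Estimate}
For an integrable weight $\rho>0$ on $\R^2$, let
$\|\varphi\|_{H^1_m(\rho)}^2=\int(m^2|\varphi|^2+|\nabla\varphi|^2)\rho\,dx$ and
\[
W_{H^1_m(\rho)^N}(\nu_1,\nu_2)^2\eqdef
\inf\bigg\{\frac1N\sum_{i=1}^N\E\|\Phi_i-\Psi_i\|^2_{H^1_m(\rho)}\ :\
\Phi\sim\nu_1,\ \Psi\sim\nu_2\bigg\}.
\]
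The weight used in \cite{DS} is $\rho(x)=(1+|x|^2)^{-\sigma}$ with $\sigma>1$.

\begin{theorem}[{c.f.\ \cite[Theorem 3.9]{DS}}]\label{thm:W}
For every periodic state $\nu^N$ there is a stationary pair $(Z,Y)$ with
$Z\sim\mu_{m_*}^{\otimes N}$ and $Z+Y\sim\nu^N$ such that, for all $i\in[N]$ and
all measurable $\rho\ge0$,
\begin{equation}\label{coupling}
\E\int_{\R^2}\big(m_*^2|Y_i|^2+|\nabla Y_i|^2\big)\rho\,dx\le\frac KN\|\rho\|_{L^1}.
\end{equation}
In particular,
$W_{H^1_{m_*}(\rho)^N}(\nu^N,\mu_{m_*}^{\otimes N})\le(K\|\rho\|_{L^1})^{1/2}N^{-1/2}$.
\end{theorem}

To pass to the limit in Proposition~\ref{prop} we need a routine compactness
statement. Call a pair $(Z,Y)$ of random elements of $\mathcal D'(\R^2)^N$
\emph{controlled} if:
\begin{enumerate}
\item[(i)] its law is invariant under translations of $\R^2$ and permutations of
the components;
\item[(ii)] $\E|Z_i.\varphi|^2\le m^{-2}\|\varphi\|_{L^2}^2$ for all $i$ and all
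test functions $\varphi$ supported in a unit square;
\item[(iii)] $\E\int_{(0,1)^2}(m^2|Y|^2+|\nabla Y|^2)\,dx\le K$.
\end{enumerate}

\begin{lemma}\label{lem:compact}
Every sequence of controlled pairs has a subsequence that converges in law in
$H^{-3}_{\mathrm{loc}}(\R^2)^{2N}$, and the limit is controlled.
\end{lemma}

\begin{proof}
Let $\theta$ be a test function supported in a unit square. Applying (ii) to
$\theta(x)e^{-i\zeta\cdot x}$ and integrating against $(1+|\zeta|^2)^{-2}d\zeta$
gives $\E\|\theta Z_i\|_{H^{-2}}^2\lesssim m^{-2}\|\theta\|_{L^2}^2$. By (i) and
(iii), $\E\|\theta Y\|_{L^2}^2\le m^{-2}K\|\theta\|_{L^\infty}^2$. Bounded subsets
of $H^{-2}_{\mathrm{loc}}$ are relatively compact in the Polish space
$H^{-3}_{\mathrm{loc}}$. A partition of unity and Markov's inequality therefore
give tightness. Property (i) passes to the limit by continuity of the group
action, and (ii) and (iii) by lower semicontinuity.
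\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
By Lemma~\ref{lem:gap}, Proposition~\ref{prop} applies to $\nu^N_{L,\epsilon}$
for large $L$ and small $\epsilon$. Denote the resulting lattice pair by
$(Z^\epsilon,Y^\epsilon)$.

\step{1} We extend the pair to $\R^2$. Let $u$ be independent of it and uniform
on $[0,\epsilon)^2$. For a lattice field $f$, set
\[
\mathcal If(x)\eqdef L^{-2}\sum_{\xi\in\Lat^*,\ |\xi|\le1/\epsilon}
\hat f(\xi)\,e^{i\xi\cdot(x+u)},\qquad x\in\R^2 .
\]
We claim that $(\mathcal IZ^\epsilon,\mathcal IY^\epsilon)$ is controlled. The
random shift turns invariance under lattice translations into invariance under
all translations, which gives (i). The components of $\mathcal IZ^\epsilon$ are
independent centered Gaussian fields with
\begin{equation}\label{cov}
\E|\mathcal IZ^\epsilon_i.\varphi|^2
=L^{-2}\sum_{\xi\in\Lat^*,\ |\xi|\le1/\epsilon}
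\frac{|\mathcal F\varphi(\xi)|^2}{m^2+\omega(\xi)},\qquad
\mathcal F\varphi(\xi)\eqdef\int_{\R^2}\varphi(x)e^{-i\xi\cdot x}dx ,
\end{equation}
and (ii) follows from Parseval's identity. By stationarity, Parseval's identity
and \eqref{symbol}, the expectation in (iii) is at most
$\frac{\pi^2}4L^{-2}\E\|Y^\epsilon\|_H^2$. By Proposition~\ref{prop}, this is at
most $K$ for a suitable universal constant $C_0$ in \eqref{K}.

\step{2} We let $\epsilon\to0$ at fixed $L$. Lemma~\ref{lem:compact} provides a
controlled, $L$-periodic limit point $(Z^L,Y^L)$. For fixed $\xi$ and small
$\epsilon$, the map $\mathcal I$ multiplies the Fourier coefficient at $\xi$ by
$e^{i\xi\cdot u}$, which tends to one. Hence the Fourier coefficients of
$Z^L+Y^L$ have the same joint law as under $\nu_L^N$, so $Z^L+Y^L\sim\nu^N_L$. By
\eqref{cov}, the components of $Z^L$ are independent centered Gaussian fields
with
\[
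\E|Z^L_i.\varphi|^2=L^{-2}\sum_{\xi\in\frac{2\pi}L\Z^2}
\frac{|\mathcal F\varphi(\xi)|^2}{m^2+|\xi|^2}.
\]

\step{3} We let $L\to\infty$ along the sequence that defines $\nu^N$.
Lemma~\ref{lem:compact} provides a controlled limit point $(Z,Y)$, and
$Z+Y\sim\nu^N$. The Riemann sums in Step 2 converge to the variance of
$\Psi.\varphi$ under $\mu_m$, so $Z\sim\mu_m^{\otimes N}$. By (i), the measure
\[
A\mapsto\E\int_A\big(m^2|Y_i|^2+|\nabla Y_i|^2\big)dx
\]
is translation invariant and does not depend on $i$. By (iii), it is a multiple
of Lebesgue measure with density at most $K/N$. This is \eqref{coupling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds \eqref{mass} were shown before Lemma~\ref{lem:gap}. Take $(Z,Y)$ from
Theorem~\ref{thm:W}, and set $z=(Z_i.g_j)_{j\in[k]}$ and
$y=(Y_i.g_j)_{j\in[k]}$. The covariance of $\mu_m$ is bounded by $m^{-2}$ on
$L^2$. Together with Cauchy--Schwarz and \eqref{coupling} for $\rho=|g_j|$, this
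gives
\[
\E|z|^2\le\frac1{m^2}\sum_j\|g_j\|_{L^2}^2,\qquad
\E|y|^2\le\frac K{Nm^2}\sum_j\|g_j\|_{L^1}^2 .
\]
Since $|f(z+y)-f(z)|\lesssim_f|y|\,(1+|z|+|y|)$, we conclude that
\[
\big|\E f(z+y)-\E f(z)\big|\lesssim_Fm^{-2}\bigg(\sqrt{\frac KN}+\frac KN\bigg),
\]
which implies \eqref{main}. The test functions enter only through their $L^1$ and
$L^2$ norms, and these are invariant under translations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{mass} we have $m_*\to\gamma$. Hence
$K\lesssim_\beta\lambda\ln^2\lambda=o(N)$, and \eqref{coupling} shows that
$Y_i\to0$ in probability in $L^2_{\mathrm{loc}}$. The laws $\mu_{m_*}$ of $Z_i$
are tight in $H^{-3}_{\mathrm{loc}}$ by the proof of Lemma~\ref{lem:compact}, and
their covariances converge to that of $\mu_\gamma$. Therefore $Z_i+Y_i$ converges
in law to $\mu_\gamma$ in $H^{-3}_{\mathrm{loc}}$, and so also in
$\mathcal D'(\R^2)$.
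\end{proof}

\begin{thebibliography}{99}

\bibitem{BG1} N.~Barashkov and M.~Gubinelli. A variational method for $\Phi^4_3$.
\emph{Duke Math. J.} \textbf{169} (2020), 3339--3415.

\bibitem{BG2} N.~Barashkov and M.~Gubinelli. On the variational method for
Euclidean quantum fields in infinite volume. \emph{Probab. Math. Phys.}
\textbf{4} (2023), 761--801.

\bibitem{Bor} C.~Borell. Tail probabilities in Gauss space. In \emph{Vector Space
Measures and Applications I}, Lecture Notes in Math. \textbf{644}, Springer, 1978.

\bibitem{DS} M.~G.~Delgadino and S.~A.~Smith. Mass generation for the two
dimensional $O(N)$ Linear Sigma Model in the large $N$ limit.
arXiv:2601.19630 (2026).

\bibitem{DHY} J.~Ding, F.~Huang and P.~Yang. Exponential decay for the
two-dimensional Heisenberg model. arXiv:2611.04908 (2026).

\bibitem{GJ} I.~Gasteratos and A.~Jacquier. Transportation-cost inequalities for
non-linear Gaussian functionals. arXiv:2310.05750 (2023).

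\bibitem{GRS} F.~Guerra, L.~Rosen and B.~Simon. The $P(\phi)_2$ Euclidean quantum
field theory as classical statistical mechanics. \emph{Ann. of Math.}
\textbf{101} (1975), 111--259.

\bibitem{JHL} W.~Jiang, P.~Hou and Z.~Li. Quantitative Gaussian limits of
periodic $O(N)$ models at and below the critical temperature.
arXiv:2611.14570 (2026).

\bibitem{K1} A.~Kupiainen. On the $1/n$ expansion. \emph{Comm. Math. Phys.}
\textbf{73} (1980), 273--294.

\bibitem{K2} A.~Kupiainen. $1/n$ expansion for a quantum field model.
\emph{Comm. Math. Phys.} \textbf{74} (1980), 199--222.

\bibitem{Nel} E.~Nelson. A quartic interaction in two dimensions. In
\emph{Mathematical Theory of Elementary Particles}, MIT Press, 1966, 69--73.

\bibitem{OAI} OpenAI. Exponential decay in two-dimensional classical $O(n)$
models. Preprint, \texttt{github.com/openai/math} (2026).

\bibitem{Pol} A.~M.~Polyakov. Interaction of Goldstone particles in two
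dimensions. Applications to ferromagnets and massive Yang--Mills fields.
\emph{Phys. Lett. B} \textbf{59} (1975), 79--81.

\bibitem{Rie} S.~Riedel. Transportation-cost inequalities for diffusions driven
by Gaussian processes. \emph{Electron. J. Probab.} \textbf{22} (2017).

\bibitem{SSZZ} H.~Shen, S.~A.~Smith, R.~Zhu and X.~Zhu. Large $N$ limit of the
$O(N)$ linear sigma model via stochastic quantization. \emph{Ann. Probab.}
\textbf{50} (2022), 131--202.

\bibitem{Tal} M.~Talagrand. Transportation cost for Gaussian and other product
measures. \emph{Geom. Funct. Anal.} \textbf{6} (1996), 587--600.

\end{thebibliography}

\end{document}
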